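\documentclass[10pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}{\operatorname*{avg}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Generic uniqueness and regularity\\ for nonlinear elliptic-parabolic problems}
\author{Claude}
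\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study viscosity solutions of $\partial_t b(u)=F(D^2u,Du,u)$, where $b$ vanishes on the negative axis and $F$ is uniformly elliptic. Along any increasing family of data, with at most countably many exceptions, the solution is unique and $b(u)$ is continuous. For almost every member of a regular family, the solution has bounded variation, it is Lipschitz stable in $L^1$, and its free boundary is rectifiable with locally finite measure. At almost every time it is differentiable across the free boundary outside a set of dimension at most $n-2$. We assume neither convexity nor a divergence structure for $F$, and no flatness of the free boundary.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, and let $Q=\Omega\times(0,T)$. This paper concerns the problem
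\begin{equation}\label{P}
\begin{cases}
\partial_t b(u)-F(D^2u,Du,u)=0&\text{in }Q,\\
u=g&\text{on }\partial\Omega\times[0,T),\\
u(\cdot,0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $g$ is a negative constant and $F$ is uniformly elliptic (see Section~\ref{sec:F}). As in the work of Kim and Po\v{z}\'ar \cite{KP}, the function $b$ satisfies:
\begin{enumerate}
\item $b=0$ on $(-\infty,0]$;
\item $b\in C(\R)\cap C^1([0,\infty))$;
\item $0<\ul\beta\le b'\le\ol\beta$ on $(0,\infty)$.
\end{enumerate}
Two examples of $F$ to keep in mind are
\begin{itemize}
\item the Laplacian, for which \eqref{P} is the Richards equation of filtration theory, without gravity, in the Kirchhoff variable;
\item the Bellman--Isaacs operators
$\inf_i\sup_j\{\tr(A^{ij}D^2u)+B^{ij}\cdot Du-c^{ij}u\}$, with $\lambda I\le A^{ij}\le\Lambda I$, bounded $B^{ij}$, and bounded $c^{ij}\ge0$.
\end{itemize}

The equation is parabolic where $u>0$ and elliptic where $u<0$. We call $b(u)$ the \emph{saturation}. Solutions jump in time, for instance when the positive phase disappears, so we define the \emph{free boundary} through the semicontinuous envelopes of $u$:
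\[
\Gamma(u)=\{(x,t)\in Q: u_*(x,t)\le0\le u^*(x,t)\}.
\]
Formally, the spatial gradient of $u$ is the same on the two sides of $\Gamma(u)$. We ask whether the data determine the solution, how large $\Gamma(u)$ is, and whether the gradients really match. We answer these questions for generic data.

\subsubsection*{Literature review}

For operators in divergence form, Alt and Luckhaus \cite{AL} constructed weak solutions, and Otto \cite{Ot} proved uniqueness by an $L^1$ contraction. DiBenedetto and Gariepy \cite{DG} showed that the saturation is continuous when $F$ is the Laplacian. The interface has been studied mainly in one dimension \cite{DP,BH,KS}, and for monotone flows \cite{HW}. Kriventsov and Soria-Carro \cite{KS} ask about its generic behavior in higher dimensions. All of these works rely on the divergence structure.

Viscosity solutions were introduced by Mannucci and V\'azquez \cite{MV} in one dimension, and by Kim and Po\v{z}\'ar \cite{KP} in the present setting. The main result of \cite{KP} is a comparison principle for strictly separated data, from which minimal and maximal solutions are obtained. For nonlinear $F$, these are shown there to coincide for certain star-shaped or initially decreasing data, and uniqueness is conjectured to hold in most settings. That paper contains no estimate on the free boundary.

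We borrow several ideas. Discarding countably many members of an ordered family, and applying the coarea formula to the parameter, are familiar from the level set approach to geometric flows \cite{ES,BSS}. Monotone families were used to prove generic regularity in the obstacle problem by Monneau \cite{Mo} and by Figalli, Ros-Oton and Serra \cite{FRS}. Their arguments rest on monotonicity formulas, which are not available here. The iteration in Section~\ref{sec:expansion} is Caffarelli's perturbation method \cite{Ca}. The main new steps are Proposition~\ref{pr:elliptic}, which reduces \eqref{P} to an elliptic equation using only an averaged bound on the oscillation in time, and the count of exceptional balls in Lemma~\ref{le:count}.

\subsubsection*{Summary of the main results}

A \emph{datum} is a function $u_0\in C(\ol\Omega)$ that equals a negative constant $g$ on $\partial\Omega$, and for which \eqref{P} has a viscosity solution. By \cite[Theorem 2]{KP}, a solution exists whenever $F(D^2u_0,Du_0,u_0)=0$ in $\{u_0<0\}$ and the two phases of $u_0$ are separated by a $C^{1,1}$ hypersurface. (The value $g=-1$ is used there. Dividing $u$ by $|g|$ reduces to that case, for a new pair $b,F$ of the same class.)

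A family of data $(u_0^s)_{s\in I}$, indexed by an open interval, is \emph{increasing} if $u_0^\sigma<u_0^s$ on $\ol\Omega$ whenever $\sigma<s$.

\begin{thm}[Generic uniqueness]\label{main1}
For all but countably many members $u_0^s$ of an increasing family, the following holds.
\begin{enumerate}
\item All viscosity solutions with datum $u_0^s$ agree almost everywhere, and each of them is continuous at almost every point.
\item They have the same saturation at every point, and it is continuous in $Q$.
\item If $u$ is one of them and $v_k$ are solutions whose data tend uniformly to $u_0^s$, then $v_k\to u$ almost everywhere and $b(v_k)\to b(u)$ locally uniformly in $Q$.
\end{enumerate}
\end{thm}

We call a family \emph{regular} if its members are uniformly Lipschitz, if
\[
u_0^s-u_0^\sigma\ge s-\sigma\quad\text{on }\ol\Omega\quad\text{for }\sigma<s,
\]
and if one of the following holds:
\begin{itemize}
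\item[(A)] (Homogeneous operator) $F=F(M)$, and $F(\kappa M)=\kappa F(M)$ for $\kappa>0$.
\item[(B)] (Prepared data) There is $\delta>0$ such that each $u_0^s$ is a viscosity solution of $F(D^2u_0^s,Du_0^s,u_0^s)=f^s$, where $f^s$ is continuous, $|f^s|\le1/\delta$, and $f^s=0$ on $\{u_0^s\le\delta\}$.
\end{itemize}

\begin{thm}[Generic stability and size of the free boundary]\label{main2}
For almost every member $u_0^s$ of a regular family, the solution $u$ has the following properties.
\begin{enumerate}
\item There is $C$ such that every solution $v$ whose datum $v_0$ is close enough to $u_0^s$ satisfies
\[
\|v^*-u\|_{L^1(Q)}+\|v_*-u\|_{L^1(Q)}\le C\|v_0-u_0^s\|_\infty.
\]
\item $u\in BV_{\rm loc}(Q)$.
\item $\Gamma(u)$ is countably $\Hs^n$-rectifiable and has locally finite $\Hs^n$ measure in $Q$.
\end{enumerate}
\end{thm}

Our main result shows that these solutions satisfy the free boundary condition in the classical sense, off a small set. Below, $\alpha_0\in(0,1)$ is the exponent of the interior $C^{1,\alpha_0}$ estimate for $F$ (Proposition~\ref{pr:C1a}), and $\Gamma_t=\{x:(x,t)\in\Gamma(u)\}$.

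\begin{thm}[Generic regularity across the free boundary]\label{main3}
For almost every member of a regular family, the solution $u$ has the following properties at almost every time $t_0$.
\begin{enumerate}
\item Let $0<\gamma<\alpha_0$. For all $x_0\in\Gamma_{t_0}$ outside a set of Hausdorff dimension at most $n-2+\gamma$, there is $a\in\R^n$ such that
\begin{equation}\label{expansion}
u(x,t)=a\cdot(x-x_0)+O\Big(\big(|x-x_0|+|t-t_0|^{1/2}\big)^{1+\gamma}\Big).
\end{equation}
In particular, the points of $\Gamma_{t_0}$ at which $u(\cdot,t_0)$ is not differentiable form a set of dimension at most $n-2$.
\item $\Hs^{n-1}(\Gamma_{t_0})<\infty$. At $\Hs^{n-1}$-almost every $x_0\in\Gamma_{t_0}$ we have $a\ne0$, and the free boundary has a finite normal velocity. That is, for some $V\in\R$, the sign of $u(x,t)$ is the sign of
\[
\tfrac{a}{|a|}\cdot(x-x_0)+V(t-t_0)+o(|x-x_0|+|t-t_0|).
\]
\end{enumerate}
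\end{thm}

\begin{remark}
We do not prove uniqueness for every datum. The regularity in Theorem~\ref{main3} is pointwise: we do not prove that the free boundary is smooth in a neighborhood of a good point, nor that the bound $n-2$ is optimal.
\end{remark}

\begin{example}[Varying the boundary pressure]
Let $F=F(M,p)$, and let $u_0\in C^2(\ol\Omega)$ equal $-1$ on $\partial\Omega$. Suppose that $0$ is a regular value of $u_0$ and that $F(D^2u_0,Du_0)=0$ near $\{u_0\le0\}$. Then the functions $u_0+s$, with $|s|$ small, form a regular family of type (B).
\end{example}

\begin{example}[Fixed boundary pressure]
Let $b(u)=u_+$ and let $F$ be as in (A). Take uniformly Lipschitz data $u_0^s$, $|s|<1$, all equal to $-1$ on $\partial\Omega$, with $u_0^s-u_0^\sigma\ge(s-\sigma)\dist(\cdot,\partial\Omega)$ for $\sigma<s$. For small $\e>0$ the family $e^{-\e s}u_0^s$ increases at a linear rate on all of $\ol\Omega$, so it is regular after a linear change of parameter. Positive multiples of solutions are solutions. Hence all three theorems apply to $u_0^s$, with $g\equiv-1$ as in \cite{KP}.
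\end{example}

\subsection{Assumptions on the nonlinear operator $F$}\label{sec:F}

Let $\M^+(M)$ and $\M^-(M)$ be the supremum and the infimum of $\tr(AM)$ over symmetric matrices $\lambda I\le A\le\Lambda I$, where $0<\lambda\le\Lambda$. We make the same assumptions as \cite{KP}.
\begin{itemize}
\item[(i)] There is $\mu\ge0$ such that, for all values of the arguments,
\[
F(M,p,z)-F(N,q,w)\le\M^+(M-N)+\mu|p-q|+\mu|z-w|.
\]
Exchanging the two arguments gives the corresponding lower bound with $\M^-$.
\item[(ii)] $F$ is nonincreasing in $z$.
\item[(iii)] $F(0,0,0)=0$.
\end{itemize}

\subsection{Notation}

\noindent$\bullet$ $B_r(x)$ is the open ball in $\R^n$. The backward and the centered cylinders are
\[
Q_r(x,t)=B_r(x)\times(t-r^2,t],\qquad C_r(x,t)=B_r(x)\times[t-r^2,t+r^2].
\]
We omit the center when it is the origin or is clear from the context.

\medskip\noindent$\bullet$ We write $d(x)=\dist(x,\partial\Omega)$, $z_\pm=\max\{\pm z,0\}$, and $\avg_B$ for the mean value over $B$. The boundary value of $u_0^s$ is $g^s$.

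\medskip\noindent$\bullet$ We abbreviate $F(D^2v,Dv,v)$ to $F[v]$. Differential inequalities for nonsmooth functions are meant in the viscosity sense of \cite{CIL}, except for \eqref{P} itself, for which we use Definition~\ref{de:visc}.

\section{Viscosity solutions}

We first recall the definitions of \cite[Section 2]{KP}. A \emph{parabolic neighborhood} is a set $E=W\cap\{t\le\tau\}$ with $W$ bounded and open. Its parabolic boundary is $\partial_PE=\ol E\setminus E$.

\begin{definition}
A continuous function $\vp$ on $\ol W$ is a \emph{strict classical supersolution} in $E$ if it is $C^{2,1}$ up to the boundary of each of the phases $\{\vp>0\}$ and $\{\vp<0\}$, if $\{\vp=0\}$ lies in the boundary of both phases, and if
\[
b'(\vp)\vp_t>F[\vp]\ \text{ on }\{\vp\neq0\},\qquad 0<|D\vp^+|<|D\vp^-|\ \text{ on }\{\vp=0\}.
\]
Here $D\vp^\pm$ are the limits of $D\vp$ from the two phases. For a \emph{strict classical subsolution} one asks that $b'(\vp)\vp_t<F[\vp]$ and $|D\vp^+|>|D\vp^-|>0$.
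\end{definition}

\begin{definition}\label{de:visc}
A locally bounded upper semicontinuous function $u$ on $\ol\Omega\times[0,T)$ is a \emph{subsolution} if, for every parabolic neighborhood $E\subset Q$ and every strict classical supersolution $\vp$ in $E$, the inequality $u<\vp$ on $\partial_PE$ implies $u<\vp$ in $E$. Supersolutions are defined symmetrically. A locally bounded function $u$ is a \emph{solution} with datum $u_0$ if $u^*$ is a subsolution, $u_*$ is a supersolution, and both take the initial and boundary values in \eqref{P}.
\end{definition}

Apart from standard elliptic and parabolic estimates, the following is the only result on which our proofs rely.

\begin{theorem}[{\cite[Theorem 1]{KP}}]\label{th:CP}
Let $u$ be a subsolution and $v$ a supersolution in $\Omega'\times(0,T']$, where $\Omega'$ is a smooth bounded domain. Suppose that $u<v$ at $t=0$, and that $u<c<v$ on $\partial\Omega'\times[0,T']$ for a constant $c<0$. Then $u<v$ in $\Omega'\times(0,T']$.
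\end{theorem}

The next two lemmas allow us to work with smooth test functions. Both have symmetric versions for supersolutions.

\begin{lemma}\label{le:smooth}
Let $u$ be a subsolution and let $\vp$ be $C^{2,1}$ near $\ol E$. Suppose that $D\vp\ne0$ on $\{\vp=0\}$ and that $b'(\vp)\vp_t-F[\vp]\ge c>0$ on $\{\vp\ne0\}$. If $u<\vp$ on $\partial_PE$, then $u<\vp$ in $E$.
\end{lemma}

\begin{proof}
For small $\e>0$, the function $\vp-\e\vp_+\le\vp$ is a strict classical supersolution, and it still lies above $u$ on the compact set $\partial_PE$.
\end{proof}

\begin{lemma}\label{le:test}
Let $u$ be a subsolution, and let $\phi\in C^{2,1}$ touch $u$ from above at $P\in Q$.
\begin{enumerate}
\item If $u(P)\ne0$, then $b'(\phi)\phi_t\le F[\phi]$ at $P$.
\item If $\phi(x,t)=q(x)+\vartheta(t)$ with $q$ a quadratic polynomial, then $F[\phi]\ge-\ol\beta|\vartheta'|$ at $P$.
\end{enumerate}
\end{lemma}

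\begin{proof}
1. Suppose that $u(P)\neq0$ or $D\phi(P)\ne0$, and that the asserted inequality fails. After a small perturbation we may assume that the contact is strict. Then Lemma~\ref{le:smooth} applies to $\phi-\e$ in a small cylinder $Q_r(P)$, for small $\e$. It gives $u(P)<\phi(P)-\e$, which is false.

2. It remains to prove (b) when $P=(0,t_0)$, $u(P)=0$ and $Dq(0)=0$. Adding $\eta|x|^2+(t-t_0)^2$ to $\phi$, and letting $\eta\to0$ at the end, we may assume that the contact is strict. If $D^2q\ge0$, then $F[\phi]\ge0$ at $P$. Otherwise let $e$ be a unit eigenvector of $D^2q$ with eigenvalue $-k<0$.

The function $u-\phi-\e\,e\cdot x$ has local maxima at points $(x_\e,t_\e)\to P$, at which $u\to0$. Its value there is at least its value at $P$, and $u\le\phi$. Hence $e\cdot x_\e\le0$, and so
\[
e\cdot\big(Dq(x_\e)+\e e\big)=-k\,e\cdot x_\e+\e>0.
\]
Thus step 1 applies at $(x_\e,t_\e)$, and we let $\e\to0$.
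\end{proof}

\section{Generic uniqueness}

In this section we prove Theorem~\ref{main1}. Uniqueness almost everywhere is a direct consequence of Theorem~\ref{th:CP}. Most of the work goes into passing from almost every point to every point.

\subsection{The envelopes of a family}

Given an increasing family, choose one solution $u^s$ for each $s$, and define
\[
U_s^+=\inf_{\sigma>s}(u^\sigma)^*,\qquad U_s^-=\sup_{\sigma<s}(u^\sigma)_*.
\]
By Lemma~\ref{le:boundary}(a), these functions are bounded, locally uniformly in $s$.

\begin{lemma}\label{le:env}
$U_s^+$ is a subsolution and $U_s^-$ is a supersolution. Every solution $u$ with datum $u_0^s$ satisfies
\begin{equation}\label{order}
U^+_\sigma<U_s^-\le u_*\le u^*\le U_s^+\qquad\text{for all }\sigma<s.
\end{equation}
Moreover $U_s^+=U_s^-$ almost everywhere, for all but countably many $s$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:CP}, the upper envelope of any solution with a smaller parameter lies strictly below the lower envelope of any solution with a larger one. This gives \eqref{order}. If $U_s^+<\vp$ on $\partial_PE$, then by compactness $(u^\sigma)^*<\vp$ there for some $\sigma>s$. Hence $U_s^+\le(u^\sigma)^*<\vp$ in $E$, and $U^+_s$ is a subsolution. The argument for $U^-_s$ is the same. Finally, the intervals $[\int_QU_s^-,\int_QU_s^+]$ are pairwise disjoint, so only countably many of them have positive length.
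\end{proof}

\subsection{Continuity of the saturation}

The Krylov--Safonov estimates apply only where a supersolution is already known to be positive. We create such a region by growing a paraboloid from a well chosen point.

\begin{lemma}\label{le:density}
Let $v$ be a bounded supersolution, $P\in Q$ and $0<\ell<\ell'$. If $|\{v<\ell'\}\cap Q_r(P)|=o(|Q_r|)$ as $r\to0$, then $v(P)>\ell$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Rescale parabolically about $P$ by a small factor $r$, keeping the name $v$. This replaces $\mu$ by $r\mu$. The set $G=\{v<\ell'\}\cap Q_{10}$ has measure $\nu$, where $\nu\to0$ as $r\to0$. By the weak type estimate for the parabolic maximal function, for small $r$ there is a point $(z,\tau)\in B_{1/2}\times(-2,-1)$, not in $G$, such that
\begin{equation}\label{maximal}
|G\cap C_\rho(z,\tau)|\le\sqrt\nu\,|C_\rho|\quad\text{for all }\rho>0.
\end{equation}
For $\tau<t\le0$ put $\xi=|x-z|/\sqrt{t-\tau}$. Let
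\[
\vp=\ell+\kappa(\xi^{-A}-1),\qquad\kappa=2(\|v\|_\infty+\ell)+1,
\]
with $A\ge1$ as in Lemma~\ref{le:expanding}. Then $\vp<v$ where $\xi=2$. Fix $\ell_1\in(\ell,\ell')$ and $\frac12<\xi_1<\xi_2<1$ such that $\vp<\ell_1$ where $\xi\ge\xi_1$. These constants do not depend on $r$.

By lower semicontinuity, $v>\ell_1$ near $(z,\tau)$. Let $t^*\in(\tau,0]$ be the supremum of the times $t'\le0$ such that $v>\ell$ on $\{\xi\le1,\ \tau<t\le t'\}$.

\medskip\noindent\textbf{Step 2.} We claim that, if $r$ is small,
\begin{equation}\label{inner}
v\ge\ell_1\quad\text{on }\{\xi\le\xi_1,\ \tau<t\le t^*\}.
\end{equation}
Choose $\theta>0$ with $\xi_2+\theta<\sqrt{1-\theta^2}$. If $(x,t)$ satisfies $\xi\le\xi_2$ and $t<t^*$, then the closure of $Q_{\theta\sqrt{t-\tau}}(x,t)$ lies in $\{\xi<1\}$, where $v>\ell>0$. There $\ul\beta\le b'(v)\le\ol\beta$. By Lemma~\ref{le:test}(a), the function $w=(\ell'-v)_+\le\ell'$ is therefore a subsolution of a uniformly parabolic Pucci inequality, with lower order terms of size $O(r)$. By \eqref{maximal} and Proposition~\ref{pr:parabolic}(b),
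\[
w(x,t)\le C\big(\theta^{-n-2}\sqrt\nu+r\big)<\ell'-\ell_1
\]
for small $r$. So $v\ge\ell_1$ on $\{\xi\le\xi_2,\ \tau<t<t^*\}$. Lemma~\ref{le:nojump} extends this to $\{\xi\le\xi_1\}$ at time $t^*$, which proves \eqref{inner}.

\medskip\noindent\textbf{Step 3.} For small $\e>0$ we have $\vp<v$ on the parabolic boundary of
\[
E=\{\xi_1<\xi<2,\ \tau+\e<t\le t^*\}.
\]
Lemmas~\ref{le:expanding} and~\ref{le:smooth} give $v>\vp$ in $E$. Together with \eqref{inner}, this shows that $v>\ell$ on $\{\xi\le1\}$ up to and including the time $t^*$. Since $\{v>\ell\}$ is open, $t^*=0$. The origin satisfies $\xi\le\frac12$, so $v(0,0)>\ell$.
\end{proof}

\begin{proposition}\label{pr:cont}
Let $U^+$ be a bounded subsolution and $U^-\le U^+$ a bounded supersolution. If they agree almost everywhere, then $b(U^+)=b(U^-)$ everywhere in $Q$.
\end{proposition}

\begin{proof}
It suffices to consider a point $P$ with $m:=U^+(P)>0$ and to show that $U^-(P)\ge m$. Let $\e(r)=\sup_{C_{3r}(P)}U^+-m$, which tends to $0$ with $r$. In $C_{3r}(P)$ the function
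\[
w=\min\{m+\e(r)-U^+,\ m/2\}
\]
is nonnegative, and $w(P)\le\e(r)$. Where $w<m/2$ we have $U^+>m/2$. So by Lemma~\ref{le:test}(a), $w$ is a supersolution of a uniformly parabolic Pucci inequality.

Apply Proposition~\ref{pr:parabolic}(a) after rescaling, and let first $r\to0$ and then $\delta\to0$. We find that, for each $\ell'<m$, the set $\{U^+<\ell'\}$ has density zero in the cylinders $Q_r(P)$. The same is then true of $\{U^-<\ell'\}$. Lemma~\ref{le:density} gives $U^-(P)>\ell$ for every $\ell\in(0,m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

Let $s$ be such that $U^+_s=U^-_s$ almost everywhere. Part (a) follows from \eqref{order}. By Proposition~\ref{pr:cont}, $b(U_s^+)=b(U_s^-)$ in $Q$. This function is both upper and lower semicontinuous, and by \eqref{order} it is the saturation of every solution. This is (b).

For (c), fix $h>0$. Theorem~\ref{th:CP} gives $(u^{s-h})_*\le v_k\le(u^{s+h})^*$ for large $k$. As $h\downarrow0$ these bounds converge monotonically to $U^\mp_s$. Their saturations converge locally uniformly, by Dini's theorem. \qed

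\section{Stability and the size of the free boundary}

From now on the family is regular. We fix a compact interval $J\subset I$ and let $s$ range over its interior. By Lemma~\ref{le:boundary}(b), all free boundaries with $s\in J$ lie in $\{d\ge d_0\}$, for some $d_0>0$. The basic observation is that an increase of the parameter dominates a translation of the same order, in space and in time.

\begin{lemma}\label{le:dom}
For each compact set $K\subset Q$ there are $L,h_0>0$ such that
\begin{equation}\label{dom}
U^+_{s-Lh}(P)<U^-_s(P')\le U_s^+(P')<U^-_{s+Lh}(P)
\end{equation}
whenever $s\in J$, $P,P'\in K$, $0<h\le h_0$ and $|P-P'|\le h$.
\end{lemma}

\begin{proof}
It is enough to prove that $(u^s)^*(P')<(u^{s+Lh})_*(P)$ for $s$ in a neighborhood of $J$. Then \eqref{dom} follows with $L+2$ in place of $L$.

Let $t$ and $t'$ be the times of $P$ and $P'$, and suppose first that $t'\ge t$. Choose a map $\mathcal T$ with $\mathcal TP=P'$ as follows. In case (A) it is $\mathcal T(x,\tau)=(\kappa x+y,\kappa^2\tau)$, with $\kappa^2=t'/t$. In case (B) it is a translation. In both cases $\mathcal T$ preserves the equation and moves points of $Q$ by at most $C_1h$. It sends the initial time to itself in case (A), and to a time in $[0,h]$ in case (B).

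For small $h$ the domain $\Omega'=\{d>2C_1h\}$ is smooth. We compare $(u^s)^*\circ\mathcal T$ with $(u^{s+Lh})_*$ in $\Omega'\times(0,t]$. By Lemma~\ref{le:boundary}(b), on the lateral boundary
\[
(u^s)^*\circ\mathcal T\le g^s+C_2h,\qquad (u^{s+Lh})_*\ge g^{s+Lh}-C_2h.
\]
At the initial time $(u^s)^*\circ\mathcal T\le u_0^s+C_2h$, by the Lipschitz bound on the data and, in case (B), by Lemma~\ref{le:boundary}(c). The constant $C_2$ does not depend on $L$. Since $u_0^{s+Lh}\ge u_0^s+Lh$, Theorem~\ref{th:CP} applies as soon as $L>2C_2$, and it gives the claim.

If $t'<t$, we compare $(u^s)^*$ with $(u^{s+Lh})_*\circ\mathcal T^{-1}$ in the same way.
\end{proof}

For $P\in Q$, define
\[
S(P)=\inf\{s\in J:U_s^+(P)\ge0\},
\]
with $S(P)=\max J$ if the set is empty. By \eqref{order},
\begin{equation}\label{sign}
U_s^+<0\ \text{ on }\{S>s\},\qquad U_s^->0\ \text{ on }\{S<s\}.
\end{equation}
Hence every solution with datum $u_0^s$ satisfies $\Gamma(u)\subset\{S=s\}$.

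\begin{lemma}\label{le:S}
$S$ is locally Lipschitz in $Q$.
\end{lemma}

\begin{proof}
Let $P,P',h$ be as in Lemma~\ref{le:dom}. If $U_s^+(P')\ge0$, then $U^+_{s+Lh}(P)>0$. Thus $S(P)\le S(P')+Lh$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

The function $\mathcal I(s)=\int_QU_s^-$ is increasing. Let $s$ be a point where it is differentiable. By \eqref{order}, $U^+_s=U^-_s$ almost everywhere.

If $\|v_0-u_0^s\|_\infty<h$, then $u_0^{s-h}<v_0<u_0^{s+h}$. By Theorem~\ref{th:CP}, the functions $u$, $v_*$ and $v^*$ all lie between $U^-_{s-2h}$ and $U^-_{s+2h}$. Since $\mathcal I(s+2h)-\mathcal I(s-2h)\le Ch$, this proves (a).

For a compact set $K\subset Q$ and a small vector $Y\in\R^{n+1}$, \eqref{dom} gives
\[
\int_K|u(P+Y)-u(P)|\,dP\le\mathcal I(s+L|Y|)-\mathcal I(s-L|Y|)\le C|Y|,
\]
which is (b).

Almost every level set of a Lipschitz function on a compact subset of $\R^{n+1}$ has finite $\Hs^n$ measure and is countably $\Hs^n$-rectifiable \cite[3.2.11, 3.2.15]{Fe}. So (c) follows from Lemma~\ref{le:S} and \eqref{sign}. \qed

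\section{Regularity across the free boundary}

\subsubsection*{Heuristic arguments}

We can neglect the time derivative in a ball of radius $\rho$ if $u$ changes there by only a small fraction of its size during a time $\rho^2$. By Lemma~\ref{le:dom}, this change is no larger than the one caused by moving the parameter by $L\rho^2$. In a fixed ball, the positive part of $u$ increases with $s$ and the negative part decreases. The logarithm of their ratio is therefore monotone, and it can make only a limited number of significant jumps. So each ball is exceptional for a set of parameters of measure about $\rho^2$. There are about $\rho^{-n}$ balls, and hence about $\rho^{2-n}$ exceptional ones for a typical parameter.

This argument controls averages only, whereas perturbation arguments for viscosity solutions need uniform bounds. We close that gap first.

\subsection{Approximation by elliptic solutions}

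Let $U^+$ be a bounded subsolution and $U^-\le U^+$ a bounded supersolution. Fix $(x_0,t_0)$ and $\rho\le1$ with $\ol{C_\rho(x_0,t_0)}\subset Q$. All balls and cylinders in this subsection are centered at this point. Define the oscillation in time by
\[
\omega_r(x)=\max_{|t-t_0|\le r^2}U^+(x,t)-\min_{|t-t_0|\le r^2}U^-(x,t).
\]

\begin{proposition}\label{pr:elliptic}
There is a solution $v$ of $F[v]=0$ in $B_{\rho/4}$ such that
\[
\sup_{C_{\rho/4}}|U^\pm-v|\le C\avg_{B_\rho}\omega_\rho,
\]
where $C$ depends only on $n,\lambda,\Lambda,\mu$ and $\ol\beta$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $m(r)=\sup_{B_r}\omega_r$, and fix $0<r<R\le\rho$. Choose $\vartheta\in C^1(\R)$, $\vartheta\ge0$, with
\[
\vartheta=0\ \text{ for }|t-t_0|\le r^2,\qquad\vartheta(t_0\pm R^2)=2m(R),\qquad|\vartheta'|\le\frac{4m(R)}{(R-r)^2}.
\]
For $x\in B_R$ put
\[
\ol v(x)=\max_{|t-t_0|\le R^2}\big(U^+(x,t)-\vartheta(t)\big),\qquad
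\ul v(x)=\min_{|t-t_0|\le R^2}\big(U^-(x,t)+\vartheta(t)\big).
\]
The first function is upper semicontinuous and the second is lower semicontinuous. They satisfy
\begin{equation}\label{between}
\ul v\le U^-\le U^+\le\ol v\ \text{ for }|t-t_0|\le r^2,\qquad 0\le\omega_r\le\ol v-\ul v\le\omega_R.
\end{equation}
By the definition of $m(R)$, neither endpoint of the time interval does better than $t=t_0$. So both extrema are attained at interior times.

Suppose that a quadratic polynomial $q$ touches $\ol v$ from above at $x$, and let $t$ be such a time for $x$. Then $q+\vartheta$ touches $U^+$ from above at $(x,t)$. Since $U^+(x,t)\ge\ol v(x)$ and $F$ is nonincreasing in its last argument, Lemma~\ref{le:test}(b) gives $F[q](x)\ge-\ol\beta|\vartheta'(t)|$. The same reasoning applies to $\ul v$. Thus
\begin{equation}\label{ell}
F[\ol v]\ge-A,\qquad F[\ul v]\le A\quad\text{in }B_R,\qquad A=\frac{4\ol\beta\,m(R)}{(R-r)^2}.
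\end{equation}

\medskip\noindent\textbf{Step 2.} Apply the local maximum principle, Proposition~\ref{pr:maxprinc}(b), to $\ol v-\ul v$ in the ball of radius $\theta(R-r)$ about a point of $B_r$, where $0<\theta<1$. By \eqref{between} and \eqref{ell},
\[
m(r)\le\frac{C}{\theta^n(R-r)^n}\int_{B_\rho}\omega_\rho+C\theta^2m(R).
\]
Fix $\theta$ so that $C\theta^2\le\frac12$, and fix $\tau\in(0,1)$ with $\tau^n>\frac12$. Iterating along the radii $r_k=\rho(1-\tau^k/2)$, and using that $m$ is bounded, we obtain
\begin{equation}\label{meanmax}
m(\rho/2)\le C\avg_{B_\rho}\omega_\rho.
\end{equation}

\medskip\noindent\textbf{Step 3.} Use step 1 once more, with $r=\rho/4$ and $R=\rho/2$, and write $m=m(\rho/2)$. The upper semicontinuous function $\ol v-m$ lies below the lower semicontinuous function $\ul v$. Hence some continuous function on $\partial B_{\rho/4}$ lies between them. Let $v$ solve $F[v]=0$ in $B_{\rho/4}$ with these boundary values. By \eqref{ell} and Proposition~\ref{pr:maxprinc}(a),
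\[
\ol v\le v+Cm,\qquad\ul v\ge v-Cm\quad\text{in }B_{\rho/4}.
\]
The result follows from \eqref{between} and \eqref{meanmax}.
\end{proof}

\subsection{Counting the exceptional balls}

Fix $\alpha\in(0,\alpha_0)$ and a compact time interval $H\subset(0,T)$. Let $L$ be given by Lemma~\ref{le:dom} for a compact neighborhood of $\{d\ge d_0\}\times H$. For each small dyadic $\rho$, choose at most $C\rho^{-n}$ points of $\{d\ge d_0\}$ that are $\rho/2$-dense in this set. Let $\mathcal B_\rho$ be the collection of balls of radius $\rho$ about them. For $B\in\mathcal B_\rho$ and $t_0\in H$, put
\[
p(s)=\rho^2+\avg_B\big(U^-_s(\cdot,t_0)\big)_+,\qquad q(s)=\rho^2+\avg_B\big(U^-_s(\cdot,t_0)\big)_-.
\]
Then $p$ is nondecreasing and $q$ is nonincreasing. So $\Theta=\log(p/q)$ is nondecreasing, and $|\Theta|\le C\log(1/\rho)$. We call $B$ \emph{exceptional} for $(s,t_0)$ if
\[
\Theta(s+L\rho^2)-\Theta(s-L\rho^2)>\rho^\alpha.
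\]
Let $Z_\alpha(s,t_0)$ be the set of points that lie in an exceptional ball of $\mathcal B_\rho$ for infinitely many $\rho$.

\begin{lemma}\label{le:count}
For almost every $(s,t_0)\in J\times H$, the set $Z_\alpha(s,t_0)$ has Hausdorff dimension at most $n-2+\alpha$.
\end{lemma}

\begin{proof}
For fixed $B$ and $t_0$, Chebyshev's inequality bounds the measure of the parameters for which $B$ is exceptional by
\[
\rho^{-\alpha}\int_J\big(\Theta(s+L\rho^2)-\Theta(s-L\rho^2)\big)\,ds\le C\rho^{2-\alpha}\log(1/\rho).
\]
Let $\mathcal N_\rho(s,t_0)$ be the number of exceptional balls in $\mathcal B_\rho$. It is a Borel function, because $U^-_s(x,t)$ is lower semicontinuous in $(s,x,t)$. For $\alpha'>\alpha$,
\[
\int_H\!\int_J\sum_\rho\rho^{n-2+\alpha'}\mathcal N_\rho\,ds\,dt_0\le C\sum_\rho\rho^{\alpha'-\alpha}\log(1/\rho)<\infty.
\]
Hence the sum is finite for almost every $(s,t_0)$. Its tails bound the Hausdorff content of $Z_\alpha$, so $\Hs^{n-2+\alpha'}(Z_\alpha)=0$. Let $\alpha'\downarrow\alpha$ along a sequence.
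\end{proof}

\subsection{Expansion at the remaining points}\label{sec:expansion}

\begin{proposition}\label{pr:expansion}
Let $0<\gamma<\alpha$, $t_0\in H$ and $x_0\notin Z_\alpha(s,t_0)$. Suppose that $U_s^-\le0\le U_s^+$ at $(x_0,t_0)$. Then $U_s^+$ and $U^-_s$ satisfy \eqref{expansion}, with the same vector $a$.
\end{proposition}

\begin{proof}
Translate $(x_0,t_0)$ to the origin, write $U^\pm=U_s^\pm$, and let
\[
N(r)=\sup_{C_r}\max\{|U^+|,|U^-|\}.
\]
Constants in this proof may depend on the point.

\medskip\noindent\textbf{Step 1.} For each small dyadic $\rho$ there is a non-exceptional ball $B\in\mathcal B_\rho$ with $B_{\rho/2}\subset B\subset B_{2\rho}$. Write $s_\pm=s\pm L\rho^2$. By \eqref{dom},
\[
\omega_{\rho/2}\le U^-_{s_+}(\cdot,0)-U^-_{s_-}(\cdot,0)\quad\text{in }B.
\]
The mean of the right-hand side over $B$ equals $p(s_+)-p(s_-)+q(s_-)-q(s_+)$. The ratios $p(s_+)/p(s_-)$ and $q(s_-)/q(s_+)$ are both at least $1$, and their product is at most $e^{\rho^\alpha}$. Therefore
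\[
\avg_{B_{\rho/2}}\omega_{\rho/2}\le C\rho^\alpha\big(p(s)+q(s)\big)\le C\rho^\alpha\big(N(2\rho)+\rho^2\big).
\]
Given a small $r$, use Proposition~\ref{pr:elliptic} at radius $\rho/2$, where $8r\le\rho<16r$. We obtain a solution $v_r$ of $F[v_r]=0$ in $B_r$ with
\begin{equation}\label{close}
\sup_{C_r}|U^\pm-v_r|\le\delta_r:=Cr^\alpha\big(N(32r)+r^2\big).
\end{equation}
Since $U^-\le0\le U^+$ at the origin, also $|v_r(0)|\le\delta_r$.

\medskip\noindent\textbf{Step 2.} Fix $\e\in(0,\alpha-\gamma)$. For $\theta\le\frac12$, \eqref{close} and Proposition~\ref{pr:C1a} with $a=0$ give
\[
N(\theta r)\le2\delta_r+C\theta\big(N(r)+\delta_r\big)\le C(\theta+r^\alpha)N(32r)+Cr^2.
\]
Fix $\theta$ with $2C\theta\le(\theta/32)^{1-\e}$. For small $r$ we then have
\[
N(\theta r)\le(\theta/32)^{1-\e}N(32r)+Cr^2.
\]
By iteration, $N(r)\le Cr^{1-\e}$. Consequently $\delta_r\le Cr^{1+\alpha-\e}\le Cr^{1+\gamma}$.

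\medskip\noindent\textbf{Step 3.} Define
\[
E(r)=\min_{a\in\R^n}\ \sup_{C_r}\max_\pm|U^\pm-a\cdot x|,
\]
and let $a_r$ be a minimizer. Then $|a_r|\le2N(r)/r\le Cr^{-\e}$. Apply Proposition~\ref{pr:C1a} to $v_r$ with $a=a_r$, and use $Dv_r(0)$ as a competitor at scale $\theta r$. This gives
\[
E(\theta r)\le2\delta_r+C\theta^{1+\alpha_0}\big(E(r)+\delta_r+r^2|a_r|\big)\le C\theta^{1+\alpha_0}E(r)+C'r^{1+\gamma}.
\]
Since $\gamma<\alpha_0$, we can fix a new $\theta$ with $C\theta^{1+\alpha_0}\le\frac12\theta^{1+\gamma}$. By iteration, $E(r)\le Cr^{1+\gamma}$. It follows that $|a_r-a_{r'}|\le Cr^\gamma$ for $r/2\le r'\le r$. So $a_r$ converges to a vector $a$, with $|a_r-a|\le Cr^\gamma$, and \eqref{expansion} holds.
\end{proof}

\subsection{Nondegeneracy of the gradient}

\begin{lemma}\label{le:nondeg}
In the situation of Proposition~\ref{pr:expansion}, suppose that $S$ is differentiable at $(x_0,t_0)$ and that its spatial gradient $DS$ does not vanish there. Then $a\ne0$ and $a/|a|=-DS/|DS|$.
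\end{lemma}

\begin{proof}
Take $x_0=0$ and $e=DS/|DS|$. By \eqref{sign}, $S(0,t_0)=s$. Let $K$ and $\psi$ be the cone and the barrier of Lemma~\ref{le:cone}, with $\e=\gamma/2$. If $r$ is small, then $S(\cdot,t_0)>s$ on $\ol{K\cap B_r}\setminus\{0\}$. So the lower semicontinuous function $w=-U^+_s(\cdot,t_0)$ is positive on this set. Also $w(0)=0$, by \eqref{expansion}.

In the open set $\{U^+_s<0\}$, Lemma~\ref{le:test}(a) gives $F[\phi]\ge0$ for every test function, whatever its time derivative. Adding $k(t-t_0)^2$ to a spatial test function and letting $k\to\infty$, we see that $F[U_s^+(\cdot,t_0)]\ge0$ in $K\cap B_r$. Hence
\[
\M^-(D^2w)-\mu|Dw|-\mu w\le0\quad\text{in }K\cap B_r.
\]
Choose $c>0$ with $w\ge c\psi$ on the boundary of $K\cap B_r$. A negative minimum of $w-c\psi$ would contradict Lemma~\ref{le:cone}. Therefore $w(\rho e)\ge c'\rho^{1+\gamma/2}$ for small $\rho$, and \eqref{expansion} forces $a\neq0$. Finally, \eqref{sign} and \eqref{expansion} give $a\cdot y\le0$ whenever $e\cdot y>0$. This identifies the direction of $a$.
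\end{proof}

\subsection{Proof of Theorem~\ref{main3}}

It suffices to consider $(s,t_0)\in J\times H$. We discard a null set of such pairs, and Fubini's theorem then gives the statement for almost every $s$ and almost every $t_0$.

First discard the pairs excluded by Lemma~\ref{le:count}, for every rational $\alpha\in(0,\alpha_0)$. By \eqref{order} and Proposition~\ref{pr:expansion}, the points of $\Gamma_{t_0}$ where \eqref{expansion} fails lie in $Z_\alpha(s,t_0)$ for every rational $\alpha\in(\gamma,\alpha_0)$. So they form a set of dimension at most $n-2+\gamma$. A point where $u(\cdot,t_0)$ is not differentiable belongs to this set for every $\gamma$. This proves (a).

For (b), apply the coarea formula \cite[3.2.11]{Fe} to the Lipschitz map $(x,t)\mapsto(S(x,t),t)$ on $\{d\ge d_0\}\times H$. Its Jacobian is $|DS|$. So for every Borel subset $G$,
\[
\iint\Hs^{n-1}\big(\{x:(x,t)\in G,\ S(x,t)=s\}\big)\,ds\,dt=\int_G|DS|.
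\]
Taking $G$ to be the whole set shows that $\Hs^{n-1}(\Gamma_{t_0})<\infty$ for almost every pair. Next take $G$ to be the set where $S$ is not differentiable or $DS=0$. The right-hand side vanishes by Rademacher's theorem. Hence, for almost every pair, $S$ is differentiable with $DS\ne0$ at $\Hs^{n-1}$-almost every point of $\Gamma_{t_0}$.

Since $n-2+\alpha<n-1$, Lemma~\ref{le:nondeg} applies at $\Hs^{n-1}$-almost every point of $\Gamma_{t_0}$ and gives $a\ne0$. The statement on the sign of $u$ follows from \eqref{sign}, with $V=-S_t/|DS|$. \qed

\section*{Appendix}
\appendix

\section{Elliptic and parabolic theory}

We list the standard estimates in the form used above. Here $r\le1$, and constants depend only on the dimension and the structure constants. The versions for bounded semicontinuous functions follow from those for continuous ones by sup- and inf-convolution.

\begin{proposition}[Elliptic maximum principles]\label{pr:maxprinc}
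Let $v$ be upper and $w$ lower semicontinuous, both bounded, with $F[v]\ge-A$ and $F[w]\le A$ in $B_r$, where $A\ge0$. Then $z=(v-w)_+$ satisfies $\M^+(D^2z)+\mu|Dz|\ge-2A$, and
\begin{enumerate}
\item $\sup_{B_r}z\le\sup_{\partial B_r}z+Cr^2A$, if $z$ is upper semicontinuous on $\ol{B_r}$;
\item $z(0)\le C\avg_{B_r}z+Cr^2A$.
\end{enumerate}
The Dirichlet problem for $F[v]=0$ in a ball is solvable for continuous data.
\end{proposition}

See \cite[Theorems 3.6, 4.8 and 5.3]{CC}, and \cite{CIL,Tr,CCKS} for lower order terms and for existence.

\begin{proposition}[Interior $C^{1,\alpha_0}$ estimate]\label{pr:C1a}
There is $\alpha_0\in(0,1)$ such that, if $F[v]=0$ in $B_r$ and $a\in\R^n$, then
\[
r\sup_{B_{r/2}}|Dv-a|+r^{1+\alpha_0}[Dv]_{C^{\alpha_0}(B_{r/2})}\le C\Big(\sup_{B_r}|v-a\cdot x|+r^2|a|\Big).
\]
\end{proposition}

This is the estimate of \cite[Section 5.3]{CC}, obtained by applying the Krylov--Safonov theorem \cite{Tr} to $v-a\cdot x$ and its incremental quotients. Subtracting $a\cdot x$ only adds a right-hand side of size $C|a|$. The same estimate, with $r^2\|f\|_\infty$ added on the right, holds for $F[v]=f$ with $f$ continuous \cite{Ca,Sw}.

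\begin{proposition}[Parabolic estimates; {\cite[Corollary 4.14 and Theorem 4.16]{Wa}}]\label{pr:parabolic}
Let $w\ge0$ be bounded and defined near $\ol{Q_2}$, and let $0\le\eta\le1$. The Pucci operators may have any fixed ellipticity constants.
\begin{enumerate}
\item If $w_t\ge\M^-(D^2w)-\eta(1+|Dw|)$, then for some $p>0$ and every $\delta\in(0,1)$,
\[
\|w\|_{L^p(B_1\times(-1,-\delta))}\le C_\delta\big(w(0,0)+\eta\big).
\]
\item If $w_t\le\M^+(D^2w)+\eta(1+|Dw|)$ near $\ol{Q_1}$, then $w(0,0)\le C(\avg_{Q_1}w+\eta)$.
\end{enumerate}
\end{proposition}

\section{Construction of barriers}

\subsection{Barriers at the parabolic boundary}

\begin{lemma}\label{le:C1barrier}
Let $w_0\in C(\ol\Omega)\cap C^1(\Omega)$ satisfy $F[w_0]\le f$, with $f$ continuous, and let $w=w_0+kt$ with $k\ge0$. If $f\le kb'(w)$ wherever $w\neq0$, then $w$ is a supersolution. Symmetrically, $w=w_0-kt$ is a subsolution if $F[w_0]\ge f$ and $f\ge-kb'(w)$ wherever $w\ne0$.
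\end{lemma}

\begin{proof}
If the first claim fails, some strict classical subsolution $\vp$ touches $w$ from below for the first time at a point $P$. There $\vp\ne0$, since a function with $|D\vp^+|>|D\vp^-|$ cannot touch a $C^1$ function of $x$ from below. At $P$ we have $\vp_t\ge k$. Also $F[\vp]\le f$, because $\vp\ge w_0$ at $P$ and $F$ is nonincreasing in its last argument. So $b'(\vp)\vp_t\ge F[\vp]$, a contradiction. The second claim is proved in the same way.
\end{proof}

\begin{lemma}\label{le:boundary}
Let $u$ be a solution with datum $u_0$.
\begin{enumerate}
\item $|u|\le\|u_0\|_\infty$.
\item If $u_0$ is Lipschitz, then $|u-g|\le Cd$.
\item If $u_0$ is as in {\rm(B)}, then $|u(\cdot,t)-u_0|\le kt$ for $kt\le\delta/2$, where $k=1/(\ul\beta\delta)$.
\end{enumerate}
The constant in {\rm(b)} depends on $u_0$ only through $|g|$ and its Lipschitz constant.
\end{lemma}

\begin{proof}
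In each case we check Lemma~\ref{le:C1barrier}, apply Theorem~\ref{th:CP}, and let $\e\to0$. For (a) use the constants $\pm(\|u_0\|_\infty+\e)$.

For (b) let $\psi\in C(\ol\Omega)\cap C^1(\Omega)$ solve $\M^+(D^2\psi)+\mu|D\psi|=-1$ in $\Omega$, with $\psi=0$ on $\partial\Omega$. By Hopf's lemma and the exterior ball condition, $\psi$ is comparable to $d$. For large $C$ we have $|u_0-g|\le C\psi$, and
\[
F[g+\e+C\psi]\le-C+\mu|g|\le0\le F[g-\e-C\psi].
\]

For (c) use $u_0\pm(\e+kt)$, noting that $u_0\in C^1(\Omega)$. Where $f\ne0$ we have $u_0>\delta$. There both barriers are positive on the stated time interval, so $kb'\ge1/\delta\ge|f|$.
\end{proof}

\subsection{Radial barriers}

For $m>0$ we use the identity
\begin{equation}\label{radial}
\M^-(D^2|x|^{-m})=m\big(\lambda(m+1)-\Lambda(n-1)\big)|x|^{-m-2}.
\end{equation}

\begin{lemma}\label{le:nojump}
Let $v$ be a bounded supersolution and $(x_0,t_0)\in Q$. If $v\ge\ell>0$ in $B_r(x_0)\times(t_0-r^2,t_0)$ for some $r>0$, then $v(x_0,t_0)\ge\ell$.
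\end{lemma}

\begin{proof}
Fix $\eta\in(0,\ell/4)$ and $m$ with $\lambda(m+1)>\Lambda n$. Let $\chi$ be smooth and nondecreasing, with $\chi(z)=z$ for $z\le\ell/2$ and $\chi=\ell-\eta$ for $z\ge\ell$. For $\rho<r$ set
\[
\vp_0(x)=\chi\big((\rho/|x-x_0|)^m-\|v\|_\infty-2\big).
\]
This function is smooth and is less than $-\|v\|_\infty$ on $\partial B_\rho(x_0)$. On the part of $\ol{B_\rho(x_0)}$ where $\vp_0\le\ell/2$, we have $D\vp_0\ne0$. By \eqref{radial}, for small $\rho$ we also have $F[\vp_0]\ge1$ there.

Now let $\vp=\vp_0-k(t-t_1)$ on $B_\rho(x_0)\times(t_1,t_0]$, where $t_1=t_0-\eta/k$. Where $\vp_0\le\ell/2$ we have $b'(\vp)\vp_t\le0$ and $F[\vp]\ge1$. Elsewhere $\vp>0$, so $b'(\vp)\vp_t\le-\ul\beta k\le F[\vp]-1$ for large $k$. For large $k$ also $t_1>t_0-r^2$, so $\vp<v$ on the parabolic boundary. Lemma~\ref{le:smooth} gives $v(x_0,t_0)>\ell-2\eta$. Let $\eta\to0$.
\end{proof}

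\begin{lemma}\label{le:expanding}
Let $\ell,\kappa>0$, $\xi=|x|/\sqrt t$, and $A\ge1$ with $\lambda(A+1)\ge\Lambda n+2\ol\beta+1$. If $\mu$ is small enough, then $\vp=\ell+\kappa(\xi^{-A}-1)$ satisfies $D\vp\ne0$ and
\[
b'(\vp)\vp_t-F[\vp]\le-c<0\quad\text{on }\{\tfrac12\le\xi\le2,\ 0<t\le2,\ \vp\ne0\}.
\]
\end{lemma}

\begin{proof}
We have $0\le\vp_t=\frac12\kappa A\xi^{2-A}|x|^{-2}\le2\kappa A\xi^{-A}|x|^{-2}$. By \eqref{radial},
\[
\M^-(D^2\vp)-\ol\beta\vp_t\ge\kappa A\xi^{-A}|x|^{-2}.
\]
The lower order terms are at most $C\mu(1+|x|^{-1})$, and $|x|\le3$.
\end{proof}

\subsection{A barrier in a wide cone}

\begin{lemma}\label{le:cone}
Let $\e\in(0,1)$ and $|e|=1$. Put $\delta=\lambda\e/(8n\Lambda)$, $y(x)=e\cdot x-\delta|x|$ and $K=\{y>0\}$. For small $r$, the function $\psi=y^{1+\e}$ satisfies
\[
\M^-(D^2\psi)-\mu|D\psi|-\mu\psi>0\quad\text{in }K\cap B_r.
\]
\end{lemma}

\begin{proof}
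In $K$ we have $\frac12\le|Dy|\le2$, $D^2y\ge-\delta|x|^{-1}I$ and $y\le|x|$. Therefore
\[
\M^-(D^2\psi)\ge(1+\e)y^{\e-1}\Big(\frac{\lambda\e}4-n\Lambda\delta\Big)\ge\frac{\lambda\e}8\,y^{\e-1}.
\]
On the other hand, $|D\psi|+\psi\le5ry^{\e-1}$ in $K\cap B_r$.
\end{proof}

\begin{thebibliography}{CCKS}

\bibitem[AL]{AL} H.~W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem[BSS]{BSS} G. Barles, H.~M. Soner and P.~E. Souganidis, \emph{Front propagation and phase field theory}, SIAM J. Control Optim. \textbf{31} (1993), 439--469.

\bibitem[BH]{BH} M. Bertsch and J. Hulshof, \emph{Regularity results for an elliptic-parabolic free boundary problem}, Trans. Amer. Math. Soc. \textbf{297} (1986), 337--350.

\bibitem[Ca]{Ca} L. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. \textbf{130} (1989), 189--213.

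\bibitem[CC]{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.

\bibitem[CCKS]{CCKS} L. Caffarelli, M.~G. Crandall, M. Kocan and A. \'Swi\k{e}ch, \emph{On viscosity solutions of fully nonlinear equations with measurable ingredients}, Comm. Pure Appl. Math. \textbf{49} (1996), 365--397.

\bibitem[CIL]{CIL} M.~G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem[DG]{DG} E. DiBenedetto and R. Gariepy, \emph{Local behavior of solutions of an elliptic-parabolic equation}, Arch. Rational Mech. Anal. \textbf{97} (1987), 1--17.

\bibitem[DP]{DP} C.~J. van Duyn and L.~A. Peletier, \emph{Nonstationary filtration in partially saturated porous media}, Arch. Rational Mech. Anal. \textbf{78} (1982), 173--198.

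\bibitem[ES]{ES} L.~C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature III}, J. Geom. Anal. \textbf{2} (1992), 121--150.

\bibitem[Fe]{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FRS]{FRS} A. Figalli, X. Ros-Oton and J. Serra, \emph{Generic regularity of free boundaries for the obstacle problem}, Publ. Math. IH\'ES \textbf{132} (2020), 181--292.

\bibitem[HW]{HW} J. Hulshof and N. Wolanski, \emph{Monotone flows in $N$-dimensional partially saturated porous media: Lipschitz-continuity of the interface}, Arch. Rational Mech. Anal. \textbf{102} (1988), 287--305.

\bibitem[KP]{KP} I.~C. Kim and N. Po\v{z}\'ar, \emph{Nonlinear elliptic-parabolic problems}, Arch. Ration. Mech. Anal. \textbf{210} (2013), 975--1020. Numbering follows arXiv:1203.2224.

\bibitem[KS]{KS} D. Kriventsov and M. Soria-Carro, \emph{An elliptic-parabolic free boundary problem with discontinuous data}, arXiv:2508.13299.

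\bibitem[MV]{MV} P. Mannucci and J.~L. V\'azquez, \emph{Viscosity solutions for elliptic-parabolic problems}, NoDEA \textbf{14} (2007), 75--90.

\bibitem[Mo]{Mo} R. Monneau, \emph{On the number of singularities for the obstacle problem in two dimensions}, J. Geom. Anal. \textbf{13} (2003), 359--389.

\bibitem[Ot]{Ot} F. Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations \textbf{131} (1996), 20--38.

\bibitem[Sw]{Sw} A. \'Swi\k{e}ch, \emph{$W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations}, Adv. Differential Equations \textbf{2} (1997), 1005--1027.

\bibitem[Tr]{Tr} N.~S. Trudinger, \emph{Comparison principles and pointwise estimates for viscosity solutions of nonlinear elliptic equations}, Rev. Mat. Iberoamericana \textbf{4} (1988), 453--468.

\bibitem[Wa]{Wa} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations I}, Comm. Pure Appl. Math. \textbf{45} (1992), 27--76.

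\end{thebibliography}
\end{document}
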